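\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\MSU}{\mathit{MSU}}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\BSU}{\mathit{BSU}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\T}{\mathcal T}
\newcommand{\cf}{c^{\scriptscriptstyle U}}

\begin{document}

\title[The formal group law of $c_1$-spherical bordism]{The formal group
law of $c_1$-spherical bordism and the class of $\C P^4$}
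\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buchstaber and Chernykh--Panov that,
whatever $\SU$-bilinear multiplication and complex orientation are chosen on
the $c_1$-spherical bordism theory $W$, the ring $W_*$ is not generated by
the coefficients of the formal group law. The proof rests on the fact that a
self-map of $\MU$ preserving the unit fixes $[\C P^4]$ modulo~$5$. It needs
no classification of multiplications or orientations, and no calculation
with the formal group law. We also deduce the Chernykh--Panov description of
$\SU$-linear operations directly from the Thom isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Complex bordism} $\MU$ and \emph{special unitary bordism} $\MSU$ are
the theories built from manifolds whose stable tangent bundle has structure
group $U$ and $\SU$, respectively. Between them lies \emph{$c_1$-spherical
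bordism} $W$, introduced by Conner and Floyd~\cite{cf} and
Stong~\cite{stong}. Here the determinant of the tangent bundle is required
to be induced from~$\C P^1$. This condition survives multiplication by an
$\SU$-manifold, so $W$ is an $\MSU$-module. It does not survive arbitrary
products, and a ring structure on $W$ has to be chosen.

A multiplication and a complex orientation of $W$ determine a \emph{formal
group law} $F_W$ over the ring $W_*=\pi_*(W)$. By Quillen's
theorem~\cite{quillen}, the coefficients of the analogous law $F_U$
generate~$\MU_*$. Buchstaber~\cite{buch} announced that this fails for~$W$.
A full proof was given by Chernykh and Panov~\cite[Theorem~3.12]{cp}, in the
following generality: \emph{for every $\SU$-bilinear multiplication and
every complex orientation, the coefficients of $F_W$ generate a proper
subring of~$W_*$.} They first classify the $\SU$-linear operations,
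projections and multiplications. Following Buchstaber, they then map $W$ to a
quadratic extension of $\MU$, expand $F_W$ modulo decomposables for a
general orientation, and compare the result with Stong's polynomial
generators of~$W_*$. The same expansion underlies the later work of
Chernykh~\cite{chern} on Landweber exactness and on localisation away from
the Fermat primes.

We replace these steps by one congruence. An orientation is a ring map
$\psi\colon\MU\to W$, and the composite $\MU\to W\to\MU$ is a cohomology
operation preserving~$1$. Any such operation fixes $[\C P^4]$ modulo~$5$.
It follows that the characteristic number $s_4(\psi[\C P^4])$ is congruent
to $5$ modulo~$25$. If $\psi$ were onto, this number would be $\pm10$.

In Section~\ref{opsect} we prove the congruence
(Proposition~\ref{cong}). It is a case of the classical invariance of the
ideal $(p,[\C P^{p-1}])$ under cobordism operations, see
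Landweber~\cite{land}. We also give a brief proof of the other principal
result of~\cite{cp}, that the $\SU$-linear operations are the series in the
Conner--Floyd operations $\partial_i$ (Theorem~\ref{basis}). This is not used
in the rest of the paper.

In Section~\ref{Wsect} we show that $s_4$ vanishes on products in $W_*$
(Lemma~\ref{dec}) and that $s_4(W_8)=10\Z$ (Lemma~\ref{ten}). The second fact
and the hypersurfaces used to verify it are due to Stong~\cite{stong}.

In Section~\ref{fgsect} we deduce the main result, Theorem~\ref{main}.
Testing surjectivity by $s$-numbers, in this dimension among others, is the
strategy of~\cite{buch,cp}. Our contribution is the observation that
Proposition~\ref{cong} settles the test for all multiplications and
orientations at once. We use only classical results on cobordism, stated
where they are needed, and no result of~\cite{buch,chern,cp}.

\section{Operations in complex cobordism}\label{opsect}

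Maps, ring structures and module structures of spectra are taken up to
homotopy. We write $\eta$ for the tautological line bundle over a projective
space and $\cf_i$ for the Conner--Floyd Chern classes, so that
$\MU^*(\BU)=\MU^*[[\cf_1,\cf_2,\ldots]]$. Whitney sum gives a homotopy
equivalence
\begin{equation}\label{split}
  e\colon\BSU\times\C P^\infty\to\BU,\qquad (\xi,L)\mapsto\xi\oplus L.
\end{equation}
Indeed, $\det\circ\, e$ is the projection to $\C P^\infty$, and $e$ is the
identity on the fibre $\BSU$ of $\det\colon\BU\to\C P^\infty$.

\subsection{The action on projective spaces}
We recall the standard description of operations (see \cite[\S5]{nov67}
or \cite[Part~I]{adams}).

\begin{construction}\label{thom}
The identity map of $\MU$ is the Thom class $t\in\MU^0(\MU)$. By the Thom
isomorphism, an operation $f\in\MU^n(\MU)$ equals $\chi\cdot t$ for a unique
characteristic class $\chi\in\MU^n(\BU)$. It acts on $\MU_*$ by
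\[
  f[M]=\bigl\langle\chi(\nu M),[M]\bigr\rangle,
\]
where $\nu M$ is the stable normal bundle and the brackets denote evaluation
on the fundamental class of $M$ in complex bordism.
\end{construction}

\begin{proposition}\label{cong}
Let $f\colon\MU\to\MU$ be any map of spectra with $f(1)=1$. Then for every
prime~$p$,
\[
  f[\C P^{p-1}]\equiv[\C P^{p-1}]\mod p\,\MU_*.
\]
\end{proposition}

\begin{proof}
Since $\nu M=-\T M$ stably, $\chi(\nu M)$ is a universal power series over
$\MU^*$ in the classes $\cf_i(\T M)$, $i>0$. Taking $M$ to be a point shows
that its constant term is $f(1)=1$. The total Chern class of $\T\C P^{p-1}$
is $(1+u)^p$, where $u=\cf_1(\overline\eta)$ and $u^p=0$. So all the classes
$\cf_i(\T\C P^{p-1})$, $i>0$, are divisible by~$p$. Hence
$\chi(\nu\C P^{p-1})\equiv1\bmod p$, and we evaluate on the fundamental
class.
\end{proof}

\subsection{$\SU$-linear operations}
Let $\mu\colon\MSU\wedge\MU\to\MU$ be the module structure. An operation $f$
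is \emph{$\SU$-linear} if $f\circ\mu=\mu\circ(1\wedge f)$. For $i\ge0$, the
Conner--Floyd operation $\partial_i$ corresponds to the characteristic class
$\det^*(v^i)$, where $v\in\MU^2(\C P^\infty)$ is the first Chern class of
the conjugate of the universal line bundle.

\begin{theorem}[{\cite[Theorem~1.12]{cp}}]\label{basis}
The $\SU$-linear operations in $\MU^n(\MU)$ are exactly the series
$\sum_{i\ge0}\lambda_i\partial_i$ with $\lambda_i\in\MU^{n-2i}$. The
coefficients $\lambda_i$ are determined by the operation.
\end{theorem}

\begin{proof}
Let $\sigma,q\colon\BSU\times\BU\to\BU$ be the Whitney sum and the
projection. The map $\mu$ is induced by $\sigma$ on Thom spectra. As an
element of $\MU^0(\MSU\wedge\MU)$, it is the product $T$ of the Thom classes
of the two factors. For $f=\chi\cdot t$ we therefore have
$f\circ\mu=\sigma^*\chi\cdot T$ and $\mu\circ(1\wedge f)=q^*\chi\cdot T$.
Thus $f$ is $\SU$-linear if and only if $\sigma^*\chi=q^*\chi$.

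This equation holds for $\chi$ in the image of $\det^*$, since
$\det\circ\,\sigma\simeq\det\circ\,q$. Conversely, suppose it holds, and
restrict it to $\BSU\times\C P^\infty$ along the inclusion
$j\colon\C P^\infty=\BU(1)\to\BU$. We get $e^*\chi=e^*\det^*j^*\chi$, so
$\chi=\det^*j^*\chi$ by~\eqref{split}. Finally, $\det^*$ is injective
because $\det\circ\,j\simeq\mathrm{id}$, and its domain is
$\MU^*(\C P^\infty)=\MU^*[[v]]$.
\end{proof}

\section{The theory $W$, its multiplications and $s$-numbers}\label{Wsect}

In this section we establish the few properties of $W$ that the main theorem
requires.

\subsection{The module structure and multiplications}
A \emph{$c_1$-spherical structure} on a stably complex manifold $M$ is a map
$g\colon M\to\C P^1$ together with an isomorphism $g^*\eta\cong\det\T M$.
As complex conjugation preserves $\C P^1$, we may equally use
$\overline\eta$ in place of $\eta$, or $\nu M$ in place of~$\T M$. The
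bordism theory of such manifolds is represented by the Thom spectrum $W$ of
$X\to\BU$, where $X$ is the homotopy preimage of $\C P^1\subset\C P^\infty$
under~$\det$.

The forgetful map $\iota\colon W\to\MU$ is a map of $\MSU$-modules. It is
injective on homotopy groups \cite[Chapter~VIII]{stong}, so $W_*$ is
torsion-free and vanishes in odd dimensions.

Put $R=\MSU_*\otimes\Q$. The equivalence~\eqref{split} restricts to an
equivalence $X\simeq\BSU\times\C P^1$, under which $\BSU$ acts on the first
factor. The rational Hurewicz and Thom isomorphisms identify $R$ with
$H_*(\BSU;\Q)$, and the $R$-module $W_*\otimes\Q$ with
$H_*(\BSU;\Q)\otimes H_*(\C P^1;\Q)$. Hence this module is free of rank two:
\begin{equation}\label{free}
  W_*\otimes\Q=R\cdot1\oplus R\cdot x,\qquad x\in W_2\otimes\Q.
\end{equation}

\begin{definition}
An \emph{$\SU$-bilinear multiplication} on $W$ is a map $W\wedge W\to W$
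which is $\MSU$-linear in each variable and has the standard unit
$S\to\MSU\to W$. We denote the product of $a,b\in W_*$ by $a*b$.
\end{definition}

In particular, $(ra)*b=a*(rb)=r(a*b)$ for $r\in\MSU_*$. The next statement,
which is part of \cite[Theorem~2.21]{cp}, serves only to ensure that $F_W$
is defined for every such multiplication.

\begin{proposition}\label{ring}
An $\SU$-bilinear multiplication makes $W$ a commutative and associative
ring spectrum.
\end{proposition}

\begin{proof}
By~\eqref{free}, $x*x=\alpha x+\beta$ with $\alpha,\beta\in R$. Bilinearity
and the unit then identify $W_*\otimes\Q$ with $R[x]/(x^2-\alpha x-\beta)$,
which is commutative and associative.

The passage to spectra is standard (compare \cite[Lemma~VII.3.2]{rudyak}).
The defect of commutativity or associativity is a map $h\colon E\to W$, with
$E=W\wedge W$ or $W\wedge W\wedge W$, which is zero on rational homotopy
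groups. Since $X\simeq\BSU\times\C P^1$, we may assume that $E$ has finite
skeleta and only even-dimensional cells. On each skeleton $K$ the
restriction of $h$ has finite order. Induction on the cells shows that
$W^0(K)$ is torsion-free and $W^{-1}(K)=0$. So $h$ vanishes on each
skeleton, and $h=0$ by Milnor's exact sequence.
\end{proof}

\subsection{The $s$-numbers}
Let $s_k\colon\MU_{2k}\to\Z$ be the Chern number given by the sum of the
$k$th powers of the tangential Chern roots. For $a\in W_{2k}$ we abbreviate
$s_k(\iota a)$ to $s_k(a)$. The number $s_k$ vanishes on
\emph{decomposables}, that is, on sums of products of classes of positive
dimension. By the theorem of Milnor and Novikov (see \cite{nov62} or
\cite[Chapter~VII]{stong}), for a prime $p$ we have
\begin{equation}\label{MN}
  \MU_{2p-2}=\Z\,[\C P^{p-1}]+\text{decomposables},\qquad
  s_{p-1}[\C P^{p-1}]=p.
\end{equation}
In particular, $s_4(\MU_8)=5\Z$.

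\begin{lemma}\label{dec}
Let $a\in W_{2i}$ and $b\in W_{2j}$, where $i,j>0$ and $k=i+j\ge3$. Then
$s_k(a*b)=0$ for every $\SU$-bilinear multiplication.
\end{lemma}

\begin{proof}
We work over~$\Q$. By~\eqref{free} we may assume that $a=ra'$ and $b=r'b'$,
with $r,r'\in R$ and $a',b'\in\{1,x\}$. Then
$\iota(a*b)=r\cdot r'\cdot\iota(a'*b')$ in $\MU_*\otimes\Q$. The three
factors have dimensions at most $2i$, $2j$ and $4$, all less than~$2k$. So
the product is decomposable.
\end{proof}

\begin{lemma}\label{ten}
$s_4(W_8)=10\Z$.
\end{lemma}

\begin{proof}
Modulo $2$, the sum of the fourth powers of the Chern roots is $c_1^4$. On a
$c_1$-spherical manifold $c_1^2=0$, so $s_4$ is even on~$W_8$. It is also
divisible by $5$, and hence $s_4(W_8)\subset10\Z$.

For the opposite inclusion we use Stong's hypersurfaces
\cite[Chapter~VIII]{stong}. Given a closed stably complex $8$-manifold $M$,
let $N\subset\C P^1\times M$ be the zero set of a transverse section of
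$L=\overline\eta\otimes\det\T M$. Stably, $\T N$ is the restriction of
$\T\C P^1+\T M-L$. Its determinant is the restriction of $\overline\eta$, so
$N$ is $c_1$-spherical. Put $y=c_1(\overline\eta)$ and $c=c_1(\T M)$. Since
$y^2=0$,
\[
  s_4[N]=\bigl\langle\bigl(s_4(\T M)-(y+c)^4\bigr)(y+c),
  [\C P^1\times M]\bigr\rangle=s_4[M]-5c_1^4[M].
\]
The manifolds $M=\C P^2\times\C P^2$ and $M=\C P^1\times\C P^3$ have
$s_4=0$, and their numbers $c_1^4$ are $6\cdot3^4=486$ and
$4\cdot2\cdot4^3=512$. As $\gcd(486,512)=2$, we obtain $10\in s_4(W_8)$.
\end{proof}

\section{Orientations of $W$ and the formal group law}\label{fgsect}

Fix an $\SU$-bilinear multiplication on $W$ and a \emph{complex
orientation}, that is, a class $w\in\widetilde W^2(\C P^\infty)$ whose
restriction to $\C P^1$ is the double suspension of the unit. Let $F_W$ be
the resulting formal group law.

We use the universal property of $\MU$ \cite[Part~II, Lemma~4.6]{adams}: a
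complex orientation of a commutative ring spectrum is the image of the
canonical orientation of $\MU$ under a unique map of ring spectra. This
gives a ring map $\psi\colon\MU\to W$, which carries $F_U$ to~$F_W$.
Consequently, the subring generated by the coefficients of $F_W$ lies
in~$\psi(\MU_*)$.

\begin{theorem}\label{main}
For every $\SU$-bilinear multiplication and every complex orientation
of~$W$, the coefficients of $F_W$ generate a proper subring of~$W_*$. More
precisely, $\psi(\MU_8)\ne W_8$.
\end{theorem}

\begin{proof}
Put $d=s_4(\psi[\C P^4])$. As $\psi$ is multiplicative, Lemma~\ref{dec}
shows that $s_4\circ\psi$ vanishes on decomposables. So
$s_4(\psi(\MU_8))=d\Z$ by~\eqref{MN}.

The map $\iota\psi\colon\MU\to\MU$ takes $1$ to~$1$. By
Proposition~\ref{cong}, $\iota\psi[\C P^4]=[\C P^4]+5z$ for some
$z\in\MU_8$. Since $s_4(z)$ is divisible by~$5$,
\[
  d=5+5s_4(z)\equiv5\pmod{25}.
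\]
Hence $d\ne\pm10$, and $s_4(\psi(\MU_8))\ne s_4(W_8)$ by Lemma~\ref{ten}.
\end{proof}

\begin{remark}
The number $d$ is even by Lemma~\ref{ten}, so $d\equiv30\pmod{50}$. This
agrees with the value $5(6+10c)$, $c\in\Z$, found in \cite[Lemma~3.11]{cp}
by expanding~$F_W$.
\end{remark}

\begin{remark}
The obstruction in~\cite{cp} occurs in dimension $2p-2$ for each Fermat
prime $p\ge5$. The argument above covers all these dimensions if
Lemma~\ref{ten} is replaced by Stong's result $s_{p-1}(W_{2p-2})=2p\Z$
\cite[Chapter~X]{stong}. It gives
$s_{p-1}(\psi[\C P^{p-1}])\equiv p\pmod{p^2}$, whereas
$\pm2p\not\equiv p\pmod{p^2}$ for $p\ge5$.
\end{remark}

\end{document}
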